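\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\sN{{\mathsf N}}
\def\sE{{\mathsf E}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fm{{\mathfrak m}}
\def\cD{{\mathcal D}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Powers of the diagonal ideal]{Higher $q,t$-Catalan numbers and minimal generators for all powers of the diagonal ideal of $(\C^2)^n$}
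\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the ideal of the diagonal locus of $(\C^2)^n$. For all $m$ and $n$ we prove that $I^m$ is minimally generated by explicit products of $m$ determinants, one product for each $m$-Dyck path, as conjectured by Lee, Li and Loehr. We also prove the earlier conjecture of Lee and Li, which proposes a different set of minimal generators for $I$. Both proofs are elementary. As an application we bound each coefficient of the higher $q,t$-Catalan number by a number of partitions in a rectangle, and we determine exactly when the bound is attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The higher $q,t$-Catalan numbers $C^{(m)}_n(q,t)$ of Garsia and Haiman \cite{GH} refine the Fuss--Catalan numbers, and they can be described by lattice paths. Let $\cD_n^{(m)}$ be the set of \emph{$m$-Dyck paths}: paths from $(0,0)$ to $(mn,n)$ made of north steps $\sN$ and east steps $\sE$ that stay weakly above the segment joining these points. The \emph{height} of a point $(X,Y)$ is $mY-X$. If the $i$-th east step of $\pi\in\cD_n^{(m)}$ ends at height $h$, put
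\begin{equation}\label{eq:ab}
\begin{aligned}
a_i(\pi)&=\lfloor h/m\rfloor,\\
b_i(\pi)&=\#\{\text{later north steps that start at a height in }[h-m,h]\}.
\end{aligned}
\end{equation}
Thus $a_i(\pi)$ counts the full squares of column $i$ between $\pi$ and the diagonal. The number $b_i(\pi)$ counts the squares of column $i$ above $\pi$ whose arm $a$ and leg $l$ satisfy $ml\le a\le m(l+1)$, because the north step in the row of such a square starts at height $h+ml-a$. By Garsia and Haglund \cite{GHg} for $m=1$, and by Mellit \cite{Me} in general,
$$C_n^{(m)}(q,t)=\sum_{\pi\in\cD_n^{(m)}}q^{\sum a_i(\pi)}\,t^{\sum b_i(\pi)}.$$

Consider the coefficient of $q^{d_1}t^{d_2}$, and put $k=m\binom n2-d_1-d_2$ and $\delta=\min(d_1,d_2)$. Let $p(\delta,k)$ count the partitions of $k$ with at most $\delta$ parts. For $m=1$, Lee and Li \cite[Theorems A and C]{LL} proved that the coefficient is at most $p(\delta,k)$, with equality exactly when $k\le n-3$, or $(k,\delta)=(n-2,1)$, or $\delta=0$. Still for $m=1$, Hawkes \cite{Hw} has recently found a partition formula for $k\le 2n-8$. For general $m$, Lee, Li and Loehr \cite{LLL} showed that the coefficient is $p(\delta,k)$ when $k\le n-6$.

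Our first result covers all $m$ and $k$. Let $p_{n-2}(\delta,k)$ count the partitions of $k$ with at most $\delta$ parts, each of size at most $n-2$.

\begin{theoremalpha}\label{thm:A}
Let $n\ge 3$, $m\ge1$ and $d_1,d_2,k\ge0$. The coefficient of $q^{d_1}t^{d_2}$ in $C_n^{(m)}(q,t)$ is at most $p_{n-2}(\delta,k)$. It equals $p_{n-2}(\delta,k)$ precisely in the following cases:
\begin{itemize}
\item $k<m(n-2)$;
\item $\delta\le m$;
\item $k>\delta(n-2)$, where both numbers are zero.
\end{itemize}
\end{theoremalpha}

We have $p_{n-2}(\delta,k)=p(\delta,k)$ if and only if $k\le n-2$ or $\delta=0$. Hence the criterion of Lee and Li is the case $m=1$ of the next statement.

\begin{corollaryalpha}
In the setting of Theorem \ref{thm:A}, the coefficient equals $p(\delta,k)$ if and only if $\delta=0$, or $k\le n-3$, or $k=n-2$ and at least one of $m\ge2$, $\delta=1$ holds.
\end{corollaryalpha}

Theorem \ref{thm:A} comes from commutative algebra. Let $I$ be the ideal of the ring $R=\C[x_1,y_1,\dots,x_n,y_n]$ generated by the determinants
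$$\Delta(D)=\det\big(x_i^{\alpha_j}y_i^{\beta_j}\big)_{1\le i,j\le n},\qquad D=\{(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)\}\subset\N\times\N.$$
These are defined up to sign. Let $\fm=(x_1,y_1,\dots,x_n,y_n)$ and
$$M^{(m)}=I^m/\fm I^m=\bigoplus_{d_1,d_2}M^{(m)}_{d_1,d_2},$$
graded by $x$-degree and $y$-degree. Haiman \cite{H01,H02} proved that $I=\bigcap_{i<j}(x_i-x_j,y_i-y_j)$ and that $C_n^{(m)}(q,t)$ is the Hilbert series of $M^{(m)}$. The problem of finding minimal generators, that is, a basis of $M^{(m)}$, was raised by Haiman \cite{H04} for $I$ and by Stump \cite{St} for its powers.

Lee and Li \cite[Theorem C]{LL} constructed a basis of $M^{(1)}_{d_1,d_2}$ in the bi-degrees where their bound is attained. We treat all bi-degrees and all powers. For $\pi\in\cD_n^{(m)}$ define
$$D_j(\pi)=\{(a_i(\pi),b_i(\pi))\mid i\equiv j \bmod m\},\qquad \Delta_\pi=\prod_{j=1}^m\Delta(D_j(\pi)).$$
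For $m=1$ there is a second candidate. If the north steps of $\pi$ start at the heights $\gamma_1,\dots,\gamma_n$, in this order, define
$$\Delta'_\pi=\Delta(\{(\gamma_j,\beta_j)\mid 1\le j\le n\}),\qquad \beta_j=\#\{i<j\mid \gamma_i-\gamma_j\in\{0,1\}\}.$$
The following is our main theorem.

\begin{theoremalpha}\label{thm:C}
Let $m,n\ge1$.
\begin{enumerate}
\item[(a)] The polynomials $\Delta_\pi$, $\pi\in\cD_n^{(m)}$, form a basis of $M^{(m)}$. Hence they minimally generate $I^m$.
\item[(b)] The polynomials $\Delta'_\pi$, $\pi\in\cD_n^{(1)}$, form a basis of $M^{(1)}$. Hence they minimally generate $I$.
\item[(c)] The linear map $\bar\varphi_m:M^{(m)}\to\C[\rho_0,\dots,\rho_{n-2}]$ of \S\ref{sec:phi} is injective.
\end{enumerate}
\end{theoremalpha}

Part (a) is \cite[Conjecture 6.1]{LLL}. Part (b) is the conjecture stated in \cite[\S4.1]{LL}, where the rows are numbered in the opposite order and an equivalent conjecture is attributed to Can and Loehr. For $m=1$, part (c) is the conjecture in \cite[\S5.3]{LL}. The proof of Theorem \ref{thm:C} uses neither Hilbert schemes nor Macdonald polynomials, and it does not assume that $\dim M^{(m)}$ is known. So it also gives a direct proof that the Hilbert series of $M^{(m)}$ is the above sum over paths.

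The closest earlier work on bases in all bi-degrees is that of Carlsson and Oblomkov \cite{CO}. Using affine Springer fibers, they construct a monomial basis of the diagonal coinvariant ring. They also describe a family of generators of $I$ indexed by Dyck paths, and we claim no priority for the case $m=1$ of part (a). Jiang \cite{J} has conjectured another basis of $M^{(m)}$, built from bounce paths; we do not address that conjecture for $m\ge2$.

The proof has two halves. For the upper bound we order polynomials by their leading monomial in $x$, in the spirit of \cite{CO} and of Cavey \cite{Ca}. The main new point is Proposition \ref{prop:relations}, which gives explicit relations among the leading coefficients. An induction along the path then shows that these relations suffice. This induction is modelled on the exact sequences used for Hessenberg varieties and hyperplane arrangements in \cite{HHMPT,ACKMR}. For the lower bound we use two ideas of Lee and Li, namely their map $\varphi$ and its stability as $n$ grows.

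Notation is fixed in \S2, and $\varphi$ is extended to $I^m$ in \S3. We prove spanning in \S4 and linear independence in \S5, which completes Theorem \ref{thm:C}. Theorem \ref{thm:A} is proved in \S6. The appendix lists the generators of $I^2$ for $n=3$.

\section{Notation}

\begin{itemize}
\item $\N=\{0,1,2,\dots\}$, and $p(c)$ is the number of partitions of $c$. The symbol $\chi(\cdot)$ is $1$ for a true statement and $0$ for a false one. Schur polynomials are written $s_\mu$.
\smallskip

\item $S_n$ permutes the pairs $(x_i,y_i)$, and $\Alt=\sum_{w\in S_n}\sgn(w)w$. Let $A\subset R$ be the space of alternating polynomials, and let $A^m$ be the span of the products of $m$ elements of $A$. Let $S_+$ be the space of invariant polynomials without constant term. The map $A^m\to M^{(m)}$ is onto and vanishes on $S_+A^m$.
\smallskip

\item A \emph{partial path} is a word in $\sN,\sE$ that starts at height $0$ and never reaches a negative height. Here $\sN$ adds $m$ to the height and $\sE$ subtracts $1$. The starting heights of its north steps form its \emph{area sequence} $\gamma$. Its \emph{type} is the weakly decreasing rearrangement of $\gamma$. Area sequences identify $\cD_n^{(m)}$ with the set of $\gamma\in\N^n$ such that $\gamma_1=0$ and $\gamma_{i+1}\le\gamma_i+m$.

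If a partial path ends at height $r$, then counting the crossings of the height $h+\frac12$ gives, for $h\in\N$,
\begin{equation}\label{eq:cross}
\#\{\text{east steps ending at height }h\}=\#\{i\mid h-m<\gamma_i\le h\}-\chi(h<r).
\end{equation}

\item The letter $\lambda$ denotes a sequence $\lambda_1\ge\dots\ge\lambda_n\ge0$ of integers. Its stabilizer is $S_\lambda\subset S_n$, and $\Lambda_\lambda=\C[y_1,\dots,y_n]^{S_\lambda}$. For integers $a,h$ put
\begin{align*}
Y_a&=\{y_i\mid\lambda_i=a\},& n_a&=\#Y_a,& Q_a(u)&=\prod_{y\in Y_a}(u-y),\\
W_h&=\{y_i\mid h-m<\lambda_i\le h\},& w_h&=\#W_h,& F_h(u)&=\prod_{y\in W_h}(u-y),
\end{align*}
and
$$G_h(u)=\sum_{\lambda_i>h}\frac1{u-y_i},\qquad H_a(u)=\sum_{\lambda_i<a}\frac1{u-y_i}.$$
We regard $Q_a,F_h,G_h,H_a$ as Laurent series in $u^{-1}$ over $\Lambda_\lambda$. Such a series is \emph{polynomial modulo} an ideal if the coefficients of all negative powers of $u$ lie in that ideal.
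\smallskip

\item Suppose $n_a>0$, and let $\bar\lambda$ be $\lambda$ with one entry $a$ removed. Objects attached to $\bar\lambda$ carry a bar. Setting one variable of $Y_a$ equal to zero identifies $\Lambda_\lambda/(Q_a(0))$ with $\Lambda_{\bar\lambda}$. It sends $s_\mu(W_h)$ to $s_\mu(\bar W_h)$.
\end{itemize}

\section{The map $\varphi$}\label{sec:phi}

Let $\rho(z)=\rho_0z+\rho_1z^2+\rho_2z^3+\cdots$, with indeterminate coefficients. For $f\in R$, let $f^\rho$ be the power series in $x_1,\dots,x_n$ obtained by substituting $y_i=\rho(x_i)$. Put $\Delta_0=\det(x_i^{j-1})$. Expanding the columns of $\Delta(D)^\rho$ by multilinearity gives
\begin{equation}\label{eq:phidet}
\Delta(D)^\rho=\det\Big([z^{i-1}]\,z^{\alpha_j}\rho(z)^{\beta_j}\Big)_{1\le i,j\le n}\cdot\Delta_0+\Big(\text{terms of $x$-degree}>\tbinom n2\Big),
\end{equation}
where $[z^i]$ extracts a coefficient. This justifies the following definition.

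\begin{defn}
For $f\in I^m$, define $\varphi_m(f)\in\C[\rho_0,\dots,\rho_{n-2}]$ by
$$f^\rho=\varphi_m(f)\,\Delta_0^m+\Big(\text{terms of $x$-degree}>m\tbinom n2\Big).$$
We give $\rho_j$ \emph{degree} $1$ and \emph{weight} $j$.
\end{defn}

On setting $\rho_0=1$, the map $\varphi_1$ becomes the map $\varphi$ of \cite{LL}, up to a sign in each bi-degree. Parts (iii) and (iv) below are essentially in \cite[\S3]{LL}.

\begin{lem}\label{lem:phi}
\
\begin{enumerate}
\item[(i)] The map $\varphi_m$ vanishes on $\fm I^m$, so it induces a linear map $\bar\varphi_m$ on $M^{(m)}$. Moreover $\varphi_{m+m'}(ff')=\varphi_m(f)\varphi_{m'}(f')$ for $f\in I^m$ and $f'\in I^{m'}$, and $\varphi_1(\Delta_0)=1$.
\item[(ii)] If $f\in I^m$ has bi-degree $(d_1,d_2)$, then every monomial of $\varphi_m(f)$ has degree $d_2$ and weight $m\binom n2-d_1-d_2$.
\item[(iii)] Let $D^+=\{(0,0)\}\cup(D+(1,0))$, a set of $n+1$ points. Then $\varphi_1(\Delta(D^+))=\pm\varphi_1(\Delta(D))$.
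\item[(iv)] If $\nu_1,\dots,\nu_\ell\in\N$ and $\sum(\nu_i+1)\le n-1$, then $\rho_{\nu_1}\cdots\rho_{\nu_\ell}\in\varphi_m(I^m)$.
\item[(v)] The space $\varphi_m(I^m)$ is stable under each $\partial/\partial\rho_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are immediate from the definition. For (iii), the first row of the matrix in \eqref{eq:phidet} for $D^+$ is $(1,0,\dots,0)$, and the complementary minor is the determinant for $D$.

(iv) Choose disjoint integer intervals $[t_i,t_i+\nu_i]\subset[1,n-1]$, ordered from left to right. In $\{(0,0),\dots,(n-1,0)\}$ replace each $(t_i+\nu_i,0)$ by $(t_i-1,1)$, and call the result $D$. The unchanged points give unit columns in \eqref{eq:phidet}. Expanding along them leaves the matrix $(\rho_{t_i+\nu_i-t_j})_{i,j}$, where $\rho_e=0$ for $e<0$. This matrix is triangular, so $\varphi_m(\Delta(D)\Delta_0^{m-1})=\pm\rho_{\nu_1}\cdots\rho_{\nu_\ell}$.

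(v) The derivation $\theta=\sum_ix_i^{j+1}\partial/\partial y_i$ preserves $A$, hence $I^m$, and $(\theta f)^\rho=\partial f^\rho/\partial\rho_j$.
\end{proof}

\section{The upper bound for $\dim M^{(m)}_{d_1,d_2}$}

The goal of this section is the following theorem.

\begin{thm}\label{thm:span}
The $\Delta_\pi$ span $M^{(m)}$, and the $\Delta'_\pi$ span $M^{(1)}$.
\end{thm}

\subsection{Leading coefficients}
View the elements of $R$ as polynomials in $x$ with coefficients in $\C[y_1,\dots,y_n]$. Order the monomials in $x$ lexicographically, with $x_1>\dots>x_n$. Since $S_n$ acts on $A^m$ by $\sgn^m$, the leading monomial of a nonzero element of $A^m$ has weakly decreasing exponents. Let $A^m_{\le\lambda}$ consist of the elements of $A^m$ that involve no monomial larger than $x^\lambda$, and put
$$V_\lambda^{(m)}=\prod_{i<j}(y_i-y_j)^{\max(0,\,m-\lambda_i+\lambda_j)}.$$
Lemma \ref{lem:divide} and the factorization \eqref{eq:mult} are a form of Cavey's description of the extreme terms of $A^m$ \cite[\S3]{Ca}. We include the short proofs.

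\begin{lem}\label{lem:divide}
For $f\in A^m_{\le\lambda}$, the coefficient of $x^\lambda$ in $f$ equals $V_\lambda^{(m)}\sigma_\lambda(f)$ for some $\sigma_\lambda(f)\in\Lambda_\lambda$.
\end{lem}

\begin{proof}
Fix $i<j$ with $d=\lambda_i-\lambda_j<m$, and let $\mathfrak p=(x_i-x_j,y_i-y_j)$. Then $f\in\mathfrak p^m$. Let $f_0$ be the part of $f$ that has degree $\lambda_l$ in $x_l$ for each $l\ne i,j$, and total degree $\lambda_i+\lambda_j$ in $x_i,x_j$. The ideal $\mathfrak p$ is homogeneous for these gradings, so $f_0\in\mathfrak p^m$.

In $f_0$ the exponent of $x_i$ is at most $\lambda_i$, and by symmetry so is the exponent of $x_j$. Hence both exponents are at least $\lambda_j$, and $f_0$ is a monomial in $x$ times
$$f_1=\sum_{e=0}^dc_e(y)\,(x_i-x_j)^ex_j^{d-e}.$$
Here $c_d$ is the coefficient of $x^\lambda$ in $f$. The monomial is not in $\mathfrak p$, and $\mathfrak p^m$ is $\mathfrak p$-primary, so $f_1\in\mathfrak p^m$. Therefore $(y_i-y_j)^{m-d}$ divides $c_d$.

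It follows that $V_\lambda^{(m)}$ divides the coefficient of $x^\lambda$. The group $S_\lambda$ acts on both by $\sgn^m$, so the quotient is invariant.
\end{proof}

For $0\le j<m$ define $\lambda^{(j)}$ by $\lambda^{(j)}_i=\lceil(\lambda_i-j)/m\rceil$. Then $\sum_j\lambda^{(j)}=\lambda$, and
\begin{equation}\label{eq:window}
\lambda^{(j)}_i=c\iff y_i\in W_{cm+j},\qquad\qquad \lambda_i^{(j)}>c\iff\lambda_i>cm+j.
\end{equation}
Two variables $y_i,y_l$ lie together in exactly $\max(0,m-|\lambda_i-\lambda_l|)$ of the sets $W_h$. Hence $V_\lambda^{(m)}=\prod_jV^{(1)}_{\lambda^{(j)}}$. So if $f_j\in A^1_{\le\lambda^{(j)}}$ for each $j$, then $f_0\cdots f_{m-1}\in A^m_{\le\lambda}$ and
\begin{equation}\label{eq:mult}
\sigma_\lambda(f_0\cdots f_{m-1})=\prod_{j}\sigma_{\lambda^{(j)}}(f_j),
\end{equation}
where the maps on the right are those for $m=1$.

\subsection{Relations among leading coefficients}

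\begin{defn}
Let $\fa_\lambda\subset\Lambda_\lambda$ be the ideal generated by the power sums $\sum_{i=1}^ny_i^e$ $(e\ge1)$ and the elements
$$R_{h,e}=\sum_{\lambda_i>h}y_i^e\,F_h(y_i)\qquad(h,e\in\N).$$
\end{defn}

The element $R_{h,e}$ is the coefficient of $u^{-e-1}$ in $F_hG_h$. Thus $\fa_\lambda$ is the smallest ideal modulo which
\begin{equation}\label{eq:rel}
\sum_{i=1}^n\frac1{u-y_i}=\frac nu,\qquad\text{and $F_hG_h$ is polynomial for all $h\ge0$.}
\end{equation}

\begin{prop}\label{prop:relations}
The space $K_\lambda=\sigma_\lambda(A^m_{\le\lambda}\cap S_+A^m)$ contains $\fa_\lambda$.
\end{prop}

A small case shows how the relations arise.

\begin{exmp}
Let $m=1$ and $\lambda=(2,1,0)$. The polynomial
$$\Alt\Big(x_2(y_1-y_3)(x_1^2+x_2^2+x_3^2)+x_1^2(y_2-y_3)(x_1+x_2+x_3)\Big)$$
lies in $S_+A$. The terms $x_2^3(y_1-y_3)$ and $x_1^3(y_2-y_3)$ cancel under $\Alt$. What remains is $2\Alt\big(x_1^2x_2(y_1+y_2-2y_3)\big)$, and $y_1+y_2-2y_3=R_{0,0}$.
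\end{exmp}

\begin{proof}[Proof of Proposition \ref{prop:relations}]
\emph{Step 1: if $m=1$, then $gR_{h,e}\in K_\lambda$ for all $g\in\Lambda_\lambda$.}

The space $K_\lambda$ is a module over the symmetric polynomials in $y_1,\dots,y_n$. Each power sum of $Y_h$ is a full power sum minus power sums of the other sets $Y_a$. So we may assume that $g$ does not involve $Y_h$. Put $P=V^{(1)}_\lambda g$. Then $P=V(Y_h)P_0$, where $V(Y_h)$ is the Vandermonde product of $Y_h$ and $P_0$ does not involve $Y_h$.

For $i$ with $\lambda_i>h$ and for $1\le l\le n$, define the polynomial
$$T_{il}=x^\lambda\,(x_l/x_i)^{\lambda_i-h}\;y_l^e\;Q_h(y_i)\cdot\big(P|_{y_i\mapsto y_l}\big).$$
Expand $P$ in powers of $y_i$. This shows that $\sum_lT_{il}$ is an $R$-linear combination of the invariants $\sum_lx_l^{\lambda_i-h}y_l^{b}$, $b\in\N$, which lie in $S_+$. Therefore
$$f=\sum_{\lambda_i>h}\ \sum_{l=1}^n\Alt(T_{il})\in S_+A.$$
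We sort the terms of $f$ into four kinds.

\begin{enumerate}
\item If $l=i$, then $T_{ii}=x^\lambda P\,y_i^eQ_h(y_i)$. These terms add up to $x^\lambda PR_{h,e}$.
\item If $l\ne i$ and $\lambda_l>h$, then the transposition $(i\;l)$ sends $T_{il}$ to $T_{li}$. Hence $\Alt(T_{il})+\Alt(T_{li})=0$.
\item Suppose $\lambda_l=h$. The transposition $(i\;l)$ changes the sign of $Q_h(y_i)V(Y_h)$, which is the Vandermonde product of $Y_h\cup\{y_i\}$ up to sign. It sends $P_0|_{y_i\mapsto y_l}$ to $P_0$. So it sends $T_{il}$ to $-T_{ii}$, and $\Alt(T_{il})=\Alt(T_{ii})$. There are $n_h$ such indices $l$.
\item If $\lambda_l<h$, then in $T_{il}$ the exponents $\lambda_i,\lambda_l$ of $x^\lambda$ are replaced by $h$ and $\lambda_i+\lambda_l-h$. Both are smaller than $\lambda_i$. Hence all monomials in $x$ that occur in $\Alt(T_{il})$ are smaller than $x^\lambda$.
\end{enumerate}

Thus $f=(n_h+1)\Alt(x^\lambda PR_{h,e})+(\text{smaller terms})$. It follows that $f\in A^1_{\le\lambda}$ and $\sigma_\lambda(f)=(n_h+1)\,|S_\lambda|\,gR_{h,e}$.

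\smallskip
\emph{Step 2: the general case.}

By \eqref{eq:window}, each sum $\sum_{\lambda_i>h}y_i^e$ with $h\ge-1$ lies in one of the subrings $\Lambda_{\lambda^{(j)}}\subset\Lambda_\lambda$. The power sums of each $Y_a$ are differences of such sums. So $\Lambda_\lambda$ is spanned by the products $g=g_0\cdots g_{m-1}$ with $g_j\in\Lambda_{\lambda^{(j)}}$.

For such a product, put
$$f_j=|S_{\lambda^{(j)}}|^{-1}\Alt\big(x^{\lambda^{(j)}}V^{(1)}_{\lambda^{(j)}}g_j\big).$$
Then $\sigma_\lambda(f_0\cdots f_{m-1})=g$ by \eqref{eq:mult}. Multiplying by a power sum shows that $g\sum_iy_i^e\in K_\lambda$ for $e\ge1$.

Finally write $h=cm+j$ with $0\le j<m$. By \eqref{eq:window}, $R_{h,e}$ is the element $R_{c,e}$ attached to $\lambda^{(j)}$ with parameter $1$. Step 1 gives an element of $A^1_{\le\lambda^{(j)}}\cap S_+A$ whose image under $\sigma_{\lambda^{(j)}}$ is $g_jR_{h,e}$. Using it in place of $f_j$ in \eqref{eq:mult} gives $gR_{h,e}\in K_\lambda$.
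\end{proof}

\subsection{The leading coefficients of the $\Delta_\pi$}
Let $\pi$ be a partial path of type $\lambda$, and let $h\in\N$. List the east steps that end at height $h$ in the order in which they occur. Let $\mu^h_t(\pi)$ be the number of north steps that end at height $h$ and come after the $t$-th step of the list. By \eqref{eq:cross}, $\mu^h(\pi)$ is a partition with at most $w_h$ parts. Define
$$s_\pi=\prod_{h\ge0}s_{\mu^h(\pi)}(W_h)\in\Lambda_\lambda.$$

\begin{lem}\label{lem:lead}
If $\pi\in\cD^{(m)}_n$ has type $\lambda$, then $\Delta_\pi\in A^m_{\le\lambda}$ and $\sigma_\lambda(\Delta_\pi)=\pm s_\pi$.
\end{lem}

\begin{proof}
By \eqref{eq:cross}, exactly $w_h$ east steps end at height $h$. Apply \eqref{eq:cross} to the initial segment of $\pi$ that ends with the $t$-th of them. It shows that this step is followed by $w_h-t$ north steps starting at a height in $(h-m,h]$. So the point attached to it in \eqref{eq:ab} is
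$$\big(\lfloor h/m\rfloor,\ \mu_t^h(\pi)+w_h-t\big).$$

The $i$-th east step of $\pi$ ends at a height congruent to $-i$ modulo $m$. So, for $0\le j<m$, the set $D_{m-j}(\pi)$ consists of the above points with $h\equiv j$. By \eqref{eq:window}, the monomials in $x$ that occur in $\Delta(D_{m-j}(\pi))$ are the permutations of $x^{\lambda^{(j)}}$. By Laplace expansion, the coefficient of $x^{\lambda^{(j)}}$ is
$$\pm\prod_{h\equiv j}\det\big(y^{\mu^h_t(\pi)+w_h-t}\big)_{y\in W_h,\ 1\le t\le w_h}=\pm V^{(1)}_{\lambda^{(j)}}\prod_{h\equiv j}s_{\mu^h(\pi)}(W_h).$$
Now apply \eqref{eq:mult}.
\end{proof}

We need the case $r=0$ of the next proposition. The other cases serve the induction.

\begin{prop}\label{prop:spanA}
For $r\in\N$ let $\fa(\lambda,r)=\fa_\lambda+(F_0(0),\dots,F_{r-1}(0))$. Then $\Lambda_\lambda/\fa(\lambda,r)$ is spanned by the $s_\pi$, where $\pi$ runs over the partial paths of type $\lambda$ that end at height $r$.
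\end{prop}

\begin{proof}
We use induction on $n\ge0$ and, for fixed $\lambda$, descending induction on $r$. If $n=0$, the ring is zero for $r>0$, and for $r=0$ it is spanned by the element $1$ attached to the empty path. Let $n\ge1$. For large $r$ we have $F_{r-1}=1$, and the ring is zero.

Let $\fc=\{g\in\Lambda_\lambda\mid gF_r(0)\in\fa(\lambda,r)\}$. There is an exact sequence
$$\Lambda_\lambda/\fc\xrightarrow{\ \cdot F_r(0)\ }\Lambda_\lambda/\fa(\lambda,r)\longrightarrow\Lambda_\lambda/\fa(\lambda,r+1)\longrightarrow0.$$
By induction the third term is spanned by the $s_{\tau}$ with $\tau$ of type $\lambda$ ending at height $r+1$. For such $\tau$, the path $\tau\sE$ ends at height $r$ and $s_{\tau\sE}=s_\tau$. It remains to span the image of the first map.

Suppose $r=0$. Modulo $\fa_\lambda$, the series $nF_0/u=F_0G_0+F_0'$ is polynomial. So $F_0(0)\in\fa_\lambda$, and the image is zero.

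Suppose $r\ge1$, and put $a=r-m$. The identity $F_rQ_a=F_{r-1}Q_r$ shows that $Q_a(0)\in\fc$. If $n_a=0$, then $Q_a=1$ and the image is zero. Otherwise let $\bar\lambda$ be $\lambda$ with one entry $a$ removed. Then $B=\Lambda_\lambda/\fc$ is a quotient of $\Lambda_{\bar\lambda}$.

\smallskip
\noindent\emph{Claim.} The ideal $\fa(\bar\lambda,a)$ maps to zero in $B$.
\smallskip

The power sums are unchanged. We check the other relations over $B$ in three ranges of $h$.
\begin{itemize}
\item If $h\ge r$, then $\bar F_h\bar G_h=F_hG_h$, which is polynomial.
\item If $0\le h<a$, then $\bar F_h=F_h$ and $\bar G_h=G_h-1/u$. Since $F_h(0)=0$, we have $\bar F_h(0)=0$, and $\bar F_h\bar G_h$ is polynomial.
\item If $a\le h<r$, then $\bar F_h=F_h/u$ and $\bar G_h=G_h$. Work first modulo $\fa(\lambda,r)$. The series $T=F_hG_h$ is polynomial. Since $h\ge r-m$, so is
$$F_rG_h=F_rG_r+\sum_{h<\lambda_i\le r}\frac{F_r}{u-y_i}.$$
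Putting $u=0$ in the polynomial identity $F_rT=F_h\cdot(F_rG_h)$ gives $F_r(0)T(0)=0$. Thus $T(0)=0$ in $B$, and $\bar F_h\bar G_h=T/u$ is polynomial over $B$.
\end{itemize}
This proves the claim.

By induction, $B$ is spanned by the $s_\tau$ with $\tau$ of type $\bar\lambda$ ending at height $a$. For such $\tau$, the path $\pi=\tau\sN$ has type $\lambda$ and ends at height $r$. We have $\mu^h(\pi)=\mu^h(\tau)$ for $h\ne r$. By \eqref{eq:cross}, exactly $w_r$ east steps of $\pi$ end at height $r$, so $\mu^r(\pi)=\mu^r(\tau)+(1^{w_r})$. Hence
$$s_\pi=\pm F_r(0)\prod_{h\ge0}s_{\mu^h(\tau)}(W_h).$$
The product on the right is a lift of $s_\tau$ to $\Lambda_\lambda$. So these $s_\pi$ span the image of the first map.
\end{proof}

\subsection{The leading coefficients of the $\Delta'_\pi$}
In this subsection $m=1$, so $F_a=Q_a$. For integers $0\le r\le v$, let $\fb(\lambda,r,v)\subset\Lambda_\lambda$ be the smallest ideal that contains the power sums $\sum_iy_i^e$ $(e\ge1)$ and modulo which the following series are polynomial:
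\begin{equation}\label{eq:b}
uQ_aH_a\quad(a\ge0),\qquad Q_aH_a\quad(0\le a\le r),\qquad Q_aG_a\quad(a\ge v).
\end{equation}
Modulo the power sums we have
\begin{equation}\label{eq:three}
Q_aH_a+Q_a'+Q_aG_a=nQ_a/u.
\end{equation}
Together with $H_0=0$, this shows that $\fb(\lambda,0,0)=\fa_\lambda$.

Call a product $\prod_{a\ge0}s_{\nu^a}(Y_a)$ \emph{admissible for} $(\lambda,r,v)$ if each nonempty partition $\nu^a$ has at most $n_a-\chi(a\ge v)$ parts, all of size at most $n_{a+1}-\chi(a<r)$.

\begin{lem}\label{lem:adm}
The products admissible for $(\lambda,r,v)$ span $B=\Lambda_\lambda/\fb(\lambda,r,v)$.
\end{lem}

\begin{proof}
We use induction on $n$, and then on $v-r$. The case $n=0$ is clear. For $n\ge1$ we span $B/Q_r(0)B$ and $Q_r(0)B$ separately.

\smallskip
\emph{The quotient $B/Q_r(0)B$.} It is zero if $n_r=0$. Otherwise remove one entry $r$ from $\lambda$ to get $\bar\lambda$, and put $\bar r=\max(r-1,0)$ and $\bar v=\max(v,r+1)$. Over the quotient we have
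$$\bar Q_a=Q_a/u^{\chi(a=r)},\qquad\bar H_a=H_a-\chi(a>r)/u,\qquad\bar G_a=G_a-\chi(a<r)/u.$$
So the relations \eqref{eq:b} for $(\bar\lambda,\bar r,\bar v)$ hold there. Indeed, $u\bar Q_r\bar H_r=Q_rH_r$ is polynomial, and the other series in the first family change by polynomials. The series required in the second and third families are unchanged.

By induction, the products admissible for $(\bar\lambda,\bar r,\bar v)$ span the quotient. They lift to products admissible for $(\lambda,r,v)$, because for all $a\ge0$
$$\bar n_a-\chi(a\ge\bar v)\le n_a-\chi(a\ge v),\qquad\bar n_{a+1}-\chi(a<\bar r)=n_{a+1}-\chi(a<r).$$

\emph{The ideal $Q_r(0)B$.} If $r=v$, then $nQ_r/u$ is polynomial over $B$ by \eqref{eq:three}, so the ideal is zero.

Let $r<v$. Over $B$, the series $T=uQ_{r+1}H_{r+1}$ and $Q_rH_{r+1}=Q_rH_r+Q'_r$ are polynomial. Putting $u=0$ in $Q_rT=uQ_{r+1}\cdot(Q_rH_{r+1})$ gives $Q_r(0)T(0)=0$. Since $B/T(0)B=\Lambda_\lambda/\fb(\lambda,r+1,v)$, induction shows that $Q_r(0)B$ is spanned by $Q_r(0)$ times the products admissible for $(\lambda,r+1,v)$. There are three cases.
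\begin{itemize}
\item If $n_r=0$, then $Q_r(0)=1$, and these products are admissible for $(\lambda,r,v)$.
\item If $n_r>0$ and $n_{r+1}=0$, then $T(0)=\#\{i\mid\lambda_i\le r\}$ is a nonzero constant. So $Q_r(0)B=0$.
\item If $n_r>0$ and $n_{r+1}>0$, then $\nu^r$ has at most $n_{r+1}-1$ columns. Up to sign, multiplication by $Q_r(0)$ adds a column of length $n_r$ to $\nu^r$. Since $r<v$, the result is admissible for $(\lambda,r,v)$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:spanB}
If $\pi\in\cD_n^{(1)}$ has type $\lambda$, then $\Delta'_\pi\in A^1_{\le\lambda}$. For every $\lambda$, the elements $\sigma_\lambda(\Delta'_\pi)$ with $\pi$ of type $\lambda$ span $\Lambda_\lambda/\fa_\lambda$.
\end{prop}

\begin{proof}
Let $\gamma$ be the area sequence of $\pi$. Its $t$-th letter $a$ contributes the point $(a,t-1+c_t)$, where $c_t$ is the number of earlier letters $a+1$. As in Lemma \ref{lem:lead}, we get $\Delta'_\pi\in A^1_{\le\lambda}$ and
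$$\sigma_\lambda(\Delta'_\pi)=\pm\prod_as_{\nu^a}(Y_a),\qquad\nu^a=(c_{n_a},\dots,c_1).$$

If $n_a=0$ for some $0\le a<\lambda_1$, then $R_{a,0}$ is a positive integer and $\Lambda_\lambda/\fa_\lambda=0$. Otherwise we can build area sequences of type $\lambda$ as follows. Start from $n_0$ zeros and, for $a=0,1,\dots$, insert the letters $a+1$ in runs placed directly after letters $a$. This realizes every choice of $0=c_1\le\dots\le c_{n_a}\le n_{a+1}$, independently for each $a$. So all products admissible for $(\lambda,0,0)$ occur, and Lemma \ref{lem:adm} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
Let $f\in A^m$ have leading monomial $x^\lambda$. By Lemma \ref{lem:lead} and Proposition \ref{prop:spanA} with $r=0$, there is a linear combination $f'$ of the $\Delta_\pi$ of type $\lambda$ such that $\sigma_\lambda(f-f')\in\fa_\lambda$. By Proposition \ref{prop:relations}, there is $f''\in A^m_{\le\lambda}\cap S_+A^m$ with $\sigma_\lambda(f-f'-f'')=0$. So $f-f'-f''$ is zero or has a smaller leading monomial.

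The lexicographic order is a well-order, so the $\Delta_\pi$ span $A^m/S_+A^m$. Hence they span $M^{(m)}$. The same argument, with Proposition \ref{prop:spanB}, applies to the $\Delta'_\pi$.
\end{proof}

\section{The lower bound for $\dim M^{(m)}_{d_1,d_2}$}

Theorem \ref{thm:span} holds for every $n$. Applied to large $n$, it yields linear independence for every $n$.

\begin{thm}\label{thm:indep}
The polynomials $\varphi_m(\Delta_\pi)$, $\pi\in\cD_n^{(m)}$, are linearly independent. So are the polynomials $\varphi_1(\Delta'_\pi)$, $\pi\in\cD_n^{(1)}$.
\end{thm}

\begin{proof}
Let $c(\pi)$ be the number of squares of the $mn\times n$ rectangle that lie above $\pi$. By Lemma \ref{lem:lead}, the $x$-degree of $\Delta_\pi$ is $\sum\gamma_i=m\binom n2-c(\pi)$. Let $U_c$ be the span of the monomials $\rho_{\nu_1}\cdots\rho_{\nu_\ell}$ with $\sum(\nu_i+1)=c$. Then $\dim U_c=p(c)$, and $\varphi_m(\Delta_\pi)\in U_{c(\pi)}$ by Lemma \ref{lem:phi}(ii). So it is enough to treat the paths with a fixed value $c(\pi)=c$.

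First suppose $n>c$. By Lemma \ref{lem:phi}(iv), $U_c\subset\varphi_m(I^m)$. By Theorem \ref{thm:span} and Lemma \ref{lem:phi}(i), the $\varphi_m(\Delta_\pi)$ with $c(\pi)=c$ therefore span $U_c$. A path is determined by the Young diagram above it, so there are at most $p(c)$ such paths. Hence these polynomials form a basis of $U_c$.

For arbitrary $n$, consider the injection $\cD_n^{(m)}\to\cD_{n+1}^{(m)}$ given by $\pi^+=\sN\pi\sE^m$. It preserves $c(\pi)$. It raises all the old steps by $m$, and each new east step contributes the point $(0,0)$. Thus $D_j(\pi^+)=D_j(\pi)^+$ for all $j$. By Lemma \ref{lem:phi}(i) and (iii),
$$\varphi_m(\Delta_{\pi^+})=\pm\varphi_m(\Delta_\pi).$$
Repeating the injection brings us to the case $n>c$.

For $m=1$, the area sequence of $\pi^+$ is $(0,\gamma_1+1,\dots,\gamma_n+1)$. So if $\Delta'_\pi=\Delta(D)$, then $\Delta'_{\pi^+}=\Delta(D^+)$, and the same proof applies to the $\Delta'_\pi$.
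\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Each of the two families spans by Theorem \ref{thm:span}, and its image under $\bar\varphi_m$ is linearly independent by Theorem \ref{thm:indep}. So each family is a basis, and $\bar\varphi_m$ is injective. The statements about minimal generators follow from the graded Nakayama lemma.
\end{proof}

\section{When the equality $\dim M^{(m)}_{d_1,d_2}=p_{n-2}(\delta,k)$ holds}

Let $n\ge3$. Let $U_{d,k}$ be the part of $\C[\rho_0,\dots,\rho_{n-2}]$ of degree $d$ and weight $k$, and put $L^{(m)}_{d,k}=\varphi_m(I^m)\cap U_{d,k}$. Then $\dim U_{d,k}=p_{n-2}(d,k)$. Exchanging $x$ and $y$ preserves $I$. So Lemma \ref{lem:phi}(ii) and Theorem \ref{thm:C}(c) give
\begin{equation}\label{eq:L}
\dim L^{(m)}_{d,k}=\dim M^{(m)}_{d',d}=\dim M^{(m)}_{d,d'},\qquad d'=m\tbinom n2-d-k.
\end{equation}
All three spaces are zero if $d'<0$.

\begin{prop}\label{prop:strict}
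If $d\le m$, then $L^{(m)}_{d,k}=U_{d,k}$. If $d>m$ and $m(n-2)\le k\le d(n-2)$, then $L^{(m)}_{d,k}\ne U_{d,k}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:phi}(iv), $\varphi_1(I)$ contains $1,\rho_0,\dots,\rho_{n-2}$. The first assertion follows by taking products.

Next let $d=m+1$. By \eqref{eq:L} and Theorem \ref{thm:C}(a), $\dim L^{(m)}_{m+1,k}$ is the number of $\pi\in\cD_n^{(m)}$ such that
$$\sum\gamma_i=m+1,\qquad m\tbinom n2-\sum b_i(\pi)=m+1+k.$$
Apply \eqref{eq:cross} to the part of $\pi$ before its $j$-th north step, for each $h\in[\gamma_j,\gamma_j+m]$. This gives
$$\sum_ib_i(\pi)=\sum_{i<j}\#\big(\N\cap[\gamma_i,\gamma_i+m-1]\cap[\gamma_j,\gamma_j+m]\big).$$
If all $\gamma_i\le m$, it follows that
\begin{equation}\label{eq:codinv}
m\tbinom n2-\sum_ib_i(\pi)=\sum_{i<j}\big(|\gamma_i-\gamma_j|-\chi(\gamma_i>\gamma_j)\big),
\end{equation}
and the right side does not involve $m$.

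Now compare the parameters $m$ and $m+1$. Every $\gamma\in\N^n$ with $\gamma_1=0$ and sum $m+1$ is the area sequence of an $(m+1)$-Dyck path. It is also the area sequence of an $m$-Dyck path, with the same value of $k$, unless it has a single nonzero entry $\gamma_j=m+1$, where $2\le j\le n$. For this exceptional sequence, \eqref{eq:codinv} with parameter $m+1$ gives $k=m(n-2)+j-2$. Since $L^{(m+1)}_{m+1,k}=U_{m+1,k}$, we conclude that $L^{(m)}_{m+1,k}$ has codimension one in $U_{m+1,k}$ for $m(n-2)\le k\le(m+1)(n-2)$.

Finally let $d>m+1$. Choose $0\le j\le n-2$ such that $m(n-2)\le k-j\le(d-1)(n-2)$. The map $\partial/\partial\rho_j:U_{d,k}\to U_{d-1,k-j}$ is onto. By Lemma \ref{lem:phi}(v), the equality $L^{(m)}_{d,k}=U_{d,k}$ would imply $L^{(m)}_{d-1,k-j}=U_{d-1,k-j}$. This is false by induction on $d$.
\end{proof}

For the range $k<m(n-2)$ we use one outside result. For a cell of a partition $\mu$, write $a,l,a',l'$ for its arm, leg, coarm and coleg. Haiman's theorem \cite{H02} (see also \cite[\S1 and \S7]{LLL}) states that the Hilbert series of $M^{(m)}$ is $\sum_{\mu\vdash n}Z_\mu$, where
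\begin{equation}\label{eq:haiman}
Z_\mu=\frac{(1-q)(1-t)\,\big(\prod q^{a}t^{l}\big)^{m+1}\,\big(\sum q^{a'}t^{l'}\big)\prod_{(a',l')\ne(0,0)}(1-q^{a'}t^{l'})}{\prod(q^a-t^{l+1})(t^l-q^{a+1})}.
\end{equation}
The sums and products run over the cells of $\mu$. By the degree of a rational function we mean the total degree of its numerator minus that of its denominator.

\begin{lem}\label{lem:degree}
If $\mu$ is neither a row nor a column, then $\deg Z_\mu\le m\binom n2-m(n-2)$.
\end{lem}

\begin{proof}
The number $\kappa=\sum(al+a'l')$ counts the pairs of cells in different rows and different columns. So $\sum(a+l)=\sum(a'+l')=\binom n2-\kappa$. A cell contributes $2\max(a,l)+1+\chi(a=l)$ to the degree of the denominator in \eqref{eq:haiman}. Put $\omega=\max(a'+l')$, and for each cell put
$$\varepsilon=al+a'l'-2\min(a,l)+\chi(a=l)\ \ge\ 0.$$
Adding up the degrees gives
$$\deg Z_\mu=m\tbinom n2-(m-1)\kappa-(n-2)-\Big(\sum\varepsilon-\omega\Big).$$
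It suffices to show that $\kappa\ge n-2$ and $\sum\varepsilon\ge\omega$.

Let $a_0,l_0\ge1$ be the arm and leg of the cell with $a'=l'=0$. There are $n-1-a_0-l_0$ cells with $a'l'\ge1$. Hence $\kappa\ge a_0l_0+n-1-a_0-l_0\ge n-2$.

The maximum $\omega$ is attained at a removable corner, where $\varepsilon=a'l'+1$. If this corner has $a',l'\ge1$, then $a'l'+1\ge a'+l'=\omega$. Otherwise we may assume by symmetry that it ends the first row, so $\omega=a_0\ge l_0$. Then $\mu$ has a second removable corner, and each of the two has $\varepsilon\ge1$. The cell with $a'=l'=0$ has $\varepsilon=l_0(a_0-2)+\chi(a_0=l_0)\ge a_0-2$. So $\sum\varepsilon\ge a_0=\omega$.
\end{proof}

\begin{prop}\label{prop:stable}
If $0\le k<m(n-2)$, then $\dim M^{(m)}_{d_1,d_2}=p_{n-2}(\delta,k)$.
\end{prop}

\begin{proof}
Put $d=d_1+d_2=m\binom n2-k$. Replace $(q,t)$ by $(zq,zt)$, and expand each $Z_\mu$ as a Laurent series in $z^{-1}$ over $\Q(q,t)$. By Lemma \ref{lem:degree}, only the row and the column contribute to the coefficient of $z^d$. Formula \eqref{eq:haiman} gives
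$$Z_{(n)}=\frac{q^{m\binom n2}}{(1-t/q)\prod_{j=1}^{n-2}\big(1-(t/q)q^{-j}\big)},$$
and $Z_{(1^n)}$ is obtained by exchanging $q$ and $t$. So the part of degree $d$ of the Hilbert series is
$$\sum_\nu\frac{q^{d-\ell(\nu)+1}t^{\ell(\nu)}-q^{\ell(\nu)}t^{d-\ell(\nu)+1}}{q-t}.$$
Here $\nu$ runs over the partitions of $k$ with parts at most $n-2$, and $\ell(\nu)$ is the number of parts.

Since $\binom n2-3(n-2)=(n-3)(n-4)/2\ge0$, we have $d>2k\ge2\ell(\nu)$. So the term of $\nu$ equals $\sum_{i=\ell(\nu)}^{d-\ell(\nu)}q^{d-i}t^i$. It contains $q^{d_1}t^{d_2}$ exactly when $\ell(\nu)\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:C}(a) and \eqref{eq:L}, the coefficient equals $\dim L^{(m)}_{\delta,k}$, which is at most $\dim U_{\delta,k}=p_{n-2}(\delta,k)$. Equality holds for $k<m(n-2)$ by Proposition \ref{prop:stable}, and for $\delta\le m$ by Proposition \ref{prop:strict}. It holds for $k>\delta(n-2)$ because then $U_{\delta,k}=0$. In all other cases the inequality is strict by Proposition \ref{prop:strict}.
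\end{proof}

\section{Appendix: the generators of $I^2$ for $n=3$}

Each $2$-Dyck path is given by its area sequence $\gamma$, and a point $(a,b)$ is written as $x^ay^b$.
$$
\begin{array}{|c|l|l|c|c|}
\hline
\gamma&D_1(\pi)&D_2(\pi)&\text{bi-degree}&\pm\varphi_2(\Delta_\pi)\\ \hline
(0,0,0)&1,\,y,\,y^2&1,\,y,\,y^2&(0,6)&\rho_0^6\\
(0,0,1)&1,\,y,\,y^2&1,\,x,\,y&(1,4)&\rho_0^3\rho_1\\
(0,0,2)&1,\,x,\,y&1,\,x,\,y&(2,2)&\rho_1^2\\
(0,1,0)&1,\,y,\,y^2&1,\,y,\,xy&(1,5)&\rho_0^5\\
(0,1,1)&1,\,y,\,y^2&1,\,x,\,xy&(2,4)&\rho_0^4\\
(0,1,2)&1,\,x,\,y&1,\,x,\,xy&(3,2)&\rho_0\rho_1\\
(0,1,3)&1,\,x,\,y&1,\,x,\,x^2&(4,1)&\rho_1\\
(0,2,0)&1,\,x,\,y&1,\,y,\,xy&(2,3)&\rho_0^2\rho_1\\
(0,2,1)&1,\,y,\,xy&1,\,x,\,xy&(3,3)&\rho_0^3\\
(0,2,2)&1,\,x,\,xy&1,\,x,\,xy&(4,2)&\rho_0^2\\
(0,2,3)&1,\,x,\,xy&1,\,x,\,x^2&(5,1)&\rho_0\\
(0,2,4)&1,\,x,\,x^2&1,\,x,\,x^2&(6,0)&1\\ \hline
\end{array}
$$

\end{document}
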